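\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage{hyperref}
\setenumerate{noitemsep,label=(\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\d}{\mathrm{d}}

\title{Uniform-in-Time Propagation of Chaos for the Atlas Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

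\begin{document}
\maketitle

\begin{abstract}
We find the exact rate of uniform-in-time propagation of chaos for the Atlas model. Jettkant identified the mean-field limit of this model as a reflected McKean--Vlasov SDE, whose boundary is a measure in general and a continuous function for regular initial densities. We show that the boundary is continuous for every initial distribution. Once the average of the driving Brownian motions is subtracted, the worst error over all times, both for a tagged particle and for the lowest particle, has exact order $N^{-1/2}+\ev|\bar\xi-\ev\xi|$, where $\bar\xi$ is the average of the $N$ initial conditions. This order is $N^{-1/2}$ precisely when the initial variance is finite. Seen from the lowest particle, the system is chaotic uniformly in time with no moment assumption. The proofs treat the particle system as a random perturbation of an optimal stopping problem.
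\end{abstract}

\section{Introduction}

This article concerns the accuracy of the mean-field approximation of the Atlas model over unbounded time intervals. The model, which goes back to Fernholz \cite{F}, consists of $N$ particles with dynamics
\begin{equation}\label{eq:ps}
\d X^{N,i}_t=\gamma N\one_{\{X^{N,i}_t=B^N_t\}}\,\d t+\d W^i_t,\qquad X^{N,i}_0=\xi_i,\qquad B^N_t=\min_j X^{N,j}_t .
\end{equation}
The process $B^N$ is called the Atlas particle. The $W^i$ are independent Brownian motions. The $\xi_i$ are independent of them and i.i.d.\ with law $\mu$. As in \cite{J}, the support of $\mu$ lies in $[0,\infty)$ and contains the origin. The drift is bounded, so \eqref{eq:ps} has a unique strong solution \cite{V}. The scaling $X_t\mapsto\gamma X_{t/\gamma^2}$ reduces matters to $\gamma=1$, which we assume from now on.

Write $X^{N,i}=\xi_i+W^i+L^{N,i}$. As observed in \cite{J}, each particle is reflected at $B^N$, and the total push is prescribed:
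\begin{equation}\label{eq:refl}
L^{N,i}_t=\sup_{s\le t}(B^N_s-\xi_i-W^i_s)_+,\qquad \frac1N\sum_{i=1}^N L^{N,i}_t=t .
\end{equation}

\subsection{The Mean-Field Limit}

Replacing the average in \eqref{eq:refl} by an expectation leads to the McKean--Vlasov SDE
\begin{equation}\label{eq:mfl}
X_t=\xi+W_t+L_t,\qquad L_t=\sup_{s\le t}(b_s-\xi-W_s)_+,\qquad \ev[L_t]=t,
\end{equation}
where $\xi\sim\mu$ is independent of the Brownian motion $W$.

\begin{definition}[\cite{J}]
A solution of \eqref{eq:mfl} is a continuous function $b\colon[0,\infty)\to\R$ with $b_0\le0$ for which \eqref{eq:mfl} holds at all times.
\end{definition}

Jettkant proves that there is at most one solution \cite[Proposition 1.2]{J}. He shows that the particle system converges weakly to a relaxed version of \eqref{eq:mfl}, in which $b$ is replaced by a measure \cite[Theorems 1.4 and 1.5]{J}. He also shows that a continuous $b$ exists if $\mu$ has a c\`adl\`ag density of finite variation that does not vanish at zero \cite[Theorem 1.7]{J}. The convergence is qualitative and local in time.

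Our starting point is that the relaxation is never needed. Let $(X^i,L^i)$ be the copy of $(X,L)$ driven by $(\xi_i,W^i)$.

\begin{theorem}\label{thm:finite}
For every $\mu$, McKean--Vlasov SDE \eqref{eq:mfl} has a unique solution $b$. For every $T>0$ there is $C=C(\mu,T)$ such that
\[
\ev\Bigl[\sup_{t\le T}|X^{N,1}_t-X^1_t|\Bigr]\le CN^{-1/2},\qquad N\ge1 .
\]
Moreover, $B^N\to b$ in probability, uniformly on compact subsets of $(0,\infty)$.
\end{theorem}

\subsection{Convergence Uniformly in Time}

Set $\bar\xi=\frac1N\sum_i\xi_i$ and $\bar W=\frac1N\sum_iW^i$. The centre of mass of \eqref{eq:ps} is $\bar\xi+t+\bar W_t$. The last term has size $\sqrt{t/N}$, so it must be removed before an estimate can be uniform in time. We therefore put
\[
\tilde X^i=X^{N,i}-\bar W,\qquad \tilde B=B^N-\bar W,\qquad \tilde W^i=W^i-\bar W,
\]
and
\[
\varrho_N=N^{-1/2}+\ev|\bar\xi-\ev\xi|,
\]
with $\varrho_N=\infty$ if $\ev\xi=\infty$. The following is our main result.

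\begin{theorem}\label{thm:main}
For every $\mu$ there are constants $c,C\in(0,\infty)$ such that, for all $N\ge2$,
\begin{equation}\label{eq:upper}
\sup_{t\ge0}\ev\Bigl[\sup_{s\in[t,t+1]}|\tilde X^1_s-X^1_s|\Bigr]+\sup_{t\ge1}\ev\Bigl[\sup_{s\in[t,t+1]}|\tilde B_s-b_s|\Bigr]\le C\varrho_N
\end{equation}
and
\begin{equation}\label{eq:lower}
\liminf_{t\to\infty}\ev|\tilde X^1_t-X^1_t|\ge c\varrho_N,\qquad \liminf_{t\to\infty}\ev|\tilde B_t-b_t|\ge c\varrho_N .
\end{equation}
If $\ev\xi<\infty$, then $b_t-t\to\ev\xi-\frac12$ as $t\to\infty$.
\end{theorem}

Thus the uniform error vanishes if and only if $\ev\xi<\infty$. By the Marcinkiewicz--Zygmund inequality, it is $O(N^{-1/2})$ if and only if $\ev\xi^2<\infty$. For the uncentred system, \eqref{eq:upper} gives
\[
\sup_{t\ge0}\Bigl|\ev|X^{N,1}_t-X^1_t|-\sqrt{2t/(\pi N)}\Bigr|\le C\varrho_N .
\]
For finite mean, the approximation in the original frame is therefore valid exactly when $t=o(N)$. The estimate for $\tilde B$ cannot start at time zero, because $B^N_0=\min_i\xi_i$ may tend to zero arbitrarily slowly.

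When $\ev\xi=\infty$, the obstruction in \eqref{eq:lower} is a common shift of the particles. It disappears in the frame of the Atlas particle.

\begin{theorem}\label{thm:frame}
For every $\mu$,
\[
\lim_{N\to\infty}\ \sup_{t\ge1}\ \ev\bigl[|(X^{N,1}_t-B^N_t)-(X^1_t-b_t)|\wedge1\bigr]=0,
\]
and $X_t-b_t$ converges in law to the exponential distribution with rate $2$ as $t\to\infty$.
\end{theorem}

We do not obtain a rate in Theorem \ref{thm:frame} when $\ev\xi=\infty$.

\subsection{Reformulation via Optimal Stopping}

The function $V(t,x)=\ev(x-X_t)_+$ is the value of a stopping problem for a Brownian motion started at $x$ and run backwards from time $t$. Continuation has unit cost, and stopping is optimal below $b$. The empirical counterpart of $V$ solves the same problem up to a noise term, with $\tilde B$ as its stopping boundary. After centring, the noise is carried by the bulk of the particles. Backwards in time the bulk recedes at unit speed, so the noise does not accumulate. This controls $V$ to order $N^{-1/2}$, uniformly in time.

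Since $V$ vanishes quadratically at $b$, such a bound would locate the boundary only to order $N^{-1/4}$. To reach $N^{-1/2}$, we translate stopping rules. A translation by $r$ changes the payoff of a rule $\tau$ by at least about $r\sqrt h\,\bP(\tau\ge h)$, for each time scale $h\le1$. The noise collected on that scale is only about $N^{-1/2}h^{\alpha}\,\bP(\tau\ge h)$ with $\alpha>\frac12$, because few particles are near the boundary. The sum over scales converges, so no logarithm is lost.

\subsection{Related Literature}

The closest work is \cite{J}. For the infinite Atlas model, Cabezas, Dembo, Sarantsev \& Sidoravicius \cite{CDSS} derive a Stefan problem from homogeneous Poisson data. Atar \& Budhiraja \cite{AB} treat general profiles, and obtain a continuous boundary when the initial mass of $[0,x]$ is bounded below by a multiple of $x$. Equilibrium fluctuations are studied by Dembo \& Tsai \cite{DT}. For an absorbing particle system under weak feedback, Blore, Flynn \& Hambly \cite{BFH} prove the rate $N^{-1/2}$ on finite horizons by comparison with translated barriers.

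For rank-based systems whose coefficients are fixed functions of the empirical distribution function, Kolli \& Shkolnikov \cite{KS} give quantitative propagation of chaos on finite horizons. Long-time behaviour and the centred system are analysed in \cite{JM,JR,R}. These results do not cover the drift of order $N$ in \eqref{eq:ps}. For fixed $N$, we rely on the ergodic theorem of Pal \& Pitman \cite{PP} and the comparison results of Sarantsev \cite{S}.

Several of our tools are borrowed. The stopping problem is a variant of the one used by Ekstr\"om \& Janson \cite{EJ} for the inverse first-passage problem, for which continuity of the barrier is studied in \cite{CCCS}. The passage between reflection and absorption is Siegmund duality \cite{Si}. The lower bound in Lemma \ref{lem:near}(iii) adapts Caffarelli's nondegeneracy argument \cite{C}.

\subsection{Main Contributions and Structure of the Paper}

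Our main contributions are the matching bounds of Theorem \ref{thm:main} and the assumption-free Theorem \ref{thm:frame}. To our knowledge, they are the first time-uniform mean-field results for \eqref{eq:ps}.

Section \ref{sec:mfl} constructs $b$ and estimates the solution near it. Section \ref{sec:finite} compares the Atlas particle with $b$. Theorems \ref{thm:finite} and \ref{thm:main} are proved in Section \ref{sec:conv}, and Theorem \ref{thm:frame} in Section \ref{sec:frame}. Appendix \ref{sec:app} states the results on the finite system that we quote.

\section{The Mean-Field Limit of the Atlas Model}\label{sec:mfl}

In this section $\nu$ is any probability measure on $[0,\infty)$. Later it will be either $\mu$ or the initial empirical measure. Let $Y$ be a standard Brownian motion independent of everything else, with probability $\bP$ and expectation $\bE$. We write $P_h$ and $p_h$ for its semigroup and kernel, $\Phi$ for the standard normal distribution function, and $f_t=f(t,\cdot)$. Throughout the paper,
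\[
\ell_t=t\wedge1,\qquad \eta=10^{-4},\qquad \alpha=0.51 .
\]

\subsection{Construction of the Boundary}

Let $F_0$ be the distribution function of $\nu$, and set $V_0(x)=\int(x-y)_+\,\d\nu(y)$ and $\theta_t=P_tF_0$. For stopping times $\tau\le t$ of $Y$, define
\[
J(t,x,\tau)=\bE\bigl[V_0(x+Y_t)\one_{\{\tau=t\}}-\tau\bigr],\qquad V(t,x)=\sup_{\tau\le t}J(t,x,\tau),
\]
and let $b_t=\sup\{x:V(t,x)=0\}$. We write $b^\nu$ when $\nu$ has to be specified. The function $V$ is nonnegative, and it is convex, nondecreasing and $1$-Lipschitz in $x$. Rescaling time to $[0,1]$ shows that it is jointly continuous. Let $F$ be its right derivative in $x$.

By the general theory of optimal stopping \cite[Section 2]{PS}, the process $V(t-u,x+Y_u)-u$ is a supermartingale on $[0,t]$, and it is a martingale up to the optimal time
\[
\tau_{t,x}=\inf\{u:x+Y_u\le b_{t-u}\}\wedge t .
\]
For $0<h\le t$, put $J_h(t,x,\tau)=\bE[V(t-h,x+Y_h)\one_{\{\tau\ge h\}}-\tau\wedge h]$. Then $J_t=J$ and
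\begin{equation}\label{eq:dpp}
J(t,x,\tau)\le J_h(t,x,\tau)\le V(t,x),
\end{equation}
with equality throughout if $\tau=\tau_{t,x}$. By convexity,
\begin{equation}\label{eq:shift}
J_h(t,x+r,\tau)\ge J_h(t,x,\tau)+r\,\bE[F(t-h,x+Y_h);\tau\ge h].
\end{equation}
Bounded increasing functionals of a Brownian path are positively correlated \cite{B}. If $\tau$ is the first passage time below a given curve, capped at $t$, then $\{\tau\ge h\}$ is an increasing event. For such $\tau$ we therefore have
\begin{equation}\label{eq:fkg}
\bE[F(t-h,x+Y_h);\tau\ge h]\ge\bP(\tau\ge h)\,P_hF_{t-h}(x).
\end{equation}

\begin{lemma}\label{lem:basic}
Let $t>0$.
\begin{enumerate}
\item We have $0\le\partial_x^2V_t\le2+t^{-1/2}$ and, for $0<h\le t$,
\begin{equation}\label{eq:duhamel}
V_t(x)=P_hV_{t-h}(x)-\int_0^h\bP(x+Y_u>b_{t-u})\,\d u .
\end{equation}
In particular, $V_t\ge V_{t-h}-h$ and $F_t\le P_hF_{t-h}\le F_t+\sqrt h$.
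\item $F(t,x)=\bE[F(t-h,x+Y_h);\tau_{t,x}\ge h]$ for $0<h\le t$.
\item $b_{t+h}\le y+h/\theta_t(y)$ for all $y\ge b_t$ and $h>0$.
\item $b_t\ge t-\frac12$ and $V_0(b_t)\le t$. The function $b$ is continuous on $[0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first bound $b$. The choice $\tau=t$ gives $V_t\ge V_0-t$, so $V_0(b_t)\le t$. For $v\ne0$, let $\Psi_v$ vanish on $(-\infty,0]$ and have derivative $(1-e^{-2vy})/v$ for $y>0$. Then $\frac12\Psi_v''+v\Psi_v'\le1$. By It\^o's formula and the martingale property up to $\tau_{s+h,x}\wedge h$, the bound $V_s\le\Psi_v(\cdot-a)$ implies $V_{s+h}\le\Psi_v(\cdot-a-vh)$. Now $V_s\le(\cdot-b_s)_+$. Also $y_+\le\Psi_1(y+\frac12)$, and $y_+\le\Psi_{-v}(y+\frac{1}{2v}\log(1+v))$ for $v>0$. Since $b_0\ge0$, we obtain $b_t\ge t-\frac12$ and
\begin{equation}\label{eq:modulus}
b_{s+h}\ge b_s-vh-\frac{\log(1+v)}{2v},\qquad v>0 .
\end{equation}

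For (i), let $\tau\le t+h$. Comparing $\tau$ with $\tau\wedge t$ gives $J(t+h,x,\tau)\le V_t(x)+P_t(P_hV_0-V_0)(x)$. Together with the supermartingale property, this yields
\[
0\le P_hV_t-V_t\le h+V_{t+h}-V_t\le h+\tfrac h2\,t^{-1/2}.
\]
Hence $V$ is locally Lipschitz in $t>0$, and letting $h\to0$ gives the bound on $\partial_x^2V$. In the open set $\{V>0,\ t>0\}$, the martingale property shows that $V+t$ is a smooth solution of the heat equation. On $\{V=0\}$ the derivatives of $V$ vanish almost everywhere. So $\partial_tV=\frac12\partial_x^2V-\one_{\{V>0\}}$, which gives \eqref{eq:duhamel}. The remaining claims in (i) follow from Jensen's inequality and by differentiating \eqref{eq:duhamel}.

For (ii), note that $J_h(t,\cdot,\tau_{t,x})$ is differentiable and touches $V_t$ from below at $x$.

For (iii), let $x>b_t$ and $\tau=\tau_{t,x}$. On the horizon $t+h$, use the rule that stops at $\tau$ if $\tau<t$ and at $t+h$ otherwise. Since $P_hV_0\ge V_0$, we get from \eqref{eq:shift}, (ii) and \eqref{eq:fkg} that, for $r\ge0$,
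\begin{equation}\label{eq:timeshift}
V(t+h,x+r)\ge V(t,x)+rF(t,x)-h\,\bP(\tau=t)\ge V(t,x)+\Bigl(r-\frac{h}{\theta_t(x)}\Bigr)F(t,x).
\end{equation}
Taking $r=h/\theta_t(x)$ proves (iii) for $y>b_t$, and the case $y=b_t$ follows by continuity of $\theta_t$.

Finally, \eqref{eq:modulus} and (iii), with $\theta_t(b_t)\ge\theta_t(-\frac12)>0$, show that $b$ is continuous on $(0,\infty)$. Continuity at zero follows from \eqref{eq:modulus} and $V_0(b_t)\le t$.
\end{proof}

\begin{proposition}\label{prop:exist}
For $\nu=\mu$, the function $b$ solves \eqref{eq:mfl}, and $X_t$ has distribution function $F_t$.
\end{proposition}

\begin{proof}
We have $b_0=0$. Define $L$ and $X$ by the first two formulas in \eqref{eq:mfl}, and realise $Y$ as $Y_u=W_{t-u}-W_t$. Then $\{X_t<x\}=\{\tau_{t,x}=t,\ \xi<x+Y_t\}$. By Lemma \ref{lem:basic}(ii), this event has probability $F(t,x)$. Hence $\ev(x-X_t)_+=V(t,x)$. By monotone convergence and \eqref{eq:duhamel},
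$\ev[L_t]=\lim_{x\to\infty}(P_tV_0-V_t)(x)=t$.
\end{proof}

\subsection{Estimates near the Boundary}

We will use a Harnack inequality, which follows from the Cameron--Martin formula and H\"older's inequality. For $0\le f\le1$ and a universal $c>0$,
\begin{equation}\label{eq:harnack}
P_hf(x)\ge c\,\bigl(P_hf(x')\bigr)^{1+\eta}\qquad\text{if }|x-x'|\le2\sqrt h .
\end{equation}

\begin{lemma}\label{lem:near}
Let $t>0$, $\ell=\ell_t$ and $y\ge b_t$.
\begin{enumerate}
\item $F(t,y+z)\ge\theta_t(y)z/(4\sqrt\ell)$ for $0\le z\le\sqrt\ell$.
\item $P_hF_{t-h}(x)\ge c\,(\theta_t(y)\sqrt{h/\ell})^{1+\eta}$ for $0<h\le\ell$ and $x\ge y-\sqrt h$, with $c$ universal.
\item $c\ell^2\le\theta_t(b_t)\le\sqrt\ell$. For $t\le T$ one may take $c=c(\nu,T)$. If $\nu$ has mean at most $m$ and $t\ge\frac12$, one may take $c=c(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta=\theta_t(y)$. By \eqref{eq:timeshift} with $r=0$, we have $\frac12\partial_xF=1+\partial_tV\ge1-F/\theta$ on $(y,\infty)$. Hence
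\[
F(t,y+z)\ge\theta(1-e^{-2z/\theta})\ge\tfrac12(\theta\wedge z).
\]
This proves (i) if $\theta\le2\sqrt\ell$. Otherwise $\ell=t$, and $F(t,y)\ge\theta-\sqrt t\ge\theta/2$ by Lemma \ref{lem:basic}(i). Part (ii) follows from (i), the bound $P_hF_{t-h}(y+\sqrt h)\ge F(t,y+\sqrt h)$, and \eqref{eq:harnack}.

The upper bound in (iii) follows from $F(t,b_t)=0$ and Lemma \ref{lem:basic}(i). For $t\ge\frac12$, the lower bound follows from $\theta_t(b_t)\ge\theta_t(t-\frac12)$ and, in the last case, $F_0(2m)\ge\frac12$. For $t\le\frac12$, let $x>b_t$, $\tau=\tau_{t,x}$, $\rho=\inf\{u:|Y_u|=\sqrt t\}\wedge t$ and $\sigma=\tau\wedge\rho$. Then $2\bE\sigma=\bE[\sigma+Y_\sigma^2]\ge t\,\bP(\tau\ge\rho)$. As $V_s\le P_tV_0$ for $s\le t$,
\[
0<V(t,x)=\bE[V(t-\sigma,x+Y_\sigma)-\sigma]\le\bP(\tau\ge\rho)\bigl(P_tV_0(x+\sqrt t)-t/2\bigr).
\]
Thus $P_tV_0(b_t+\sqrt t)\ge t/2$. Since $b$ is bounded on $[0,\frac12]$, H\"older's inequality bounds the left-hand side by $C\theta_t(b_t+\sqrt t)^{3/4}$. Now apply \eqref{eq:harnack}.
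\end{proof}

\begin{lemma}\label{lem:initial}
Let $\nu$ and $\nu'$ have means at most $m$, and let $e=\|V_0^\nu-V_0^{\nu'}\|_\infty$. Then $|b^\nu_t-b^{\nu'}_t|\le C(m)e$ for $t\ge1$.
\end{lemma}

\begin{proof}
Let $x>b^\nu_t$, and let $\tau$ be optimal at $(t,x)$ for $\nu$. By \eqref{eq:shift} and \eqref{eq:fkg},
\[
V^{\nu'}(t,x+r)\ge V^\nu(t,x)+(r\theta^\nu_t(x)-e)\,\bP(\tau=t),
\]
which is positive for $r=e/\theta^\nu_t(x)$. Use Lemma \ref{lem:near}(iii) and symmetry.
\end{proof}

\section{The Finite Atlas Model}\label{sec:finite}

We now compare $\tilde B$ with $b=b^\nu$. Write $\eps=N^{-1/2}$. We treat two settings simultaneously.
\begin{itemize}
\item[(A)] The $\xi_i$ are i.i.d.\ with law $\nu=\mu$. For some $T\ge1$, we set $\cT=[\eps/2,T]$ and $\cT'=[\eps,T]$. Constants may depend on $\mu$ and $T$.
\item[(B)] The $\xi_i\ge0$ are deterministic with $\bar\xi\le m$, and $\nu$ is their empirical measure. For an integer $k\ge1$, we set $\cT=[k-\frac12,k+1]$ and $\cT'=[k,k+1]$. Constants may depend on $m$, but not on $k$ or the configuration.
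\end{itemize}
Constants never depend on $N$. We write $\|\cdot\|_p$ for the norm of $L^p(\pr)$, where $p\ge4$ is arbitrary, and constants in such estimates may depend on $p$. We will use that $\tilde B$ is at most the average of the $\tilde X^i$, together with \eqref{eq:refl}:
\begin{equation}\label{eq:max}
\tilde B_t\le\bar\xi+t,\qquad \tilde X^i_t=\max\Bigl\{\xi_i+\tilde W^i_t,\ \sup_{s\le t}\bigl(\tilde B_s+\tilde W^i_t-\tilde W^i_s\bigr)\Bigr\}.
\end{equation}

\subsection{The Perturbed Stopping Problem}

Define $U(t,x)=\frac1N\sum_i(x-\tilde X^i_t)_+$ and $H(t,x)=\frac1N\#\{i:\tilde X^i_t\le x\}$. The error in \eqref{eq:duhamel} is
\[
G(t,x)=U(t,x)-P_tV_0(x)+\int_0^t\bP(x+Y_u>\tilde B_{t-u})\,\d u .
\]
This function is continuous, and Lipschitz in $x$ locally uniformly in $t$. In what follows, stopping times are those of $Y$ with the realisation of the particle system held fixed. They may depend on that realisation in any way. For $\tau\le t$, set
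\[
\cE(t,x,\tau)=G(t,x)-\bE[G(t-\tau,x+Y_\tau);\tau<t].
\]
The strong Markov property, applied to $U-G$, gives
\[
U(t,x)=\bE\Bigl[U(t-\tau,x+Y_\tau)\one_{\{\tau<t\}}+V_0(x+Y_t)\one_{\{\tau=t\}}-\int_0^\tau\one_{\{x+Y_u>\tilde B_{t-u}\}}\,\d u\Bigr]+\cE(t,x,\tau).
\]
Since $U\ge0$, and $U(s,\cdot)$ vanishes up to $\tilde B_s$, we obtain
\begin{equation}\label{eq:perturbed}
U(t,x)\ge J(t,x,\tau)+\cE(t,x,\tau),
\end{equation}
with equality for $\tau=\tilde\tau_{t,x}:=\inf\{u:x+Y_u\le\tilde B_{t-u}\}\wedge t$. Introduce
\[
M^*_t(x)=\sup_{\tau\le t}|\cE(t,x,\tau)|,\qquad M_{s,t}(x)=\sup_{\sigma\le t-s}\bigl|G(t,x)-\bE G(t-\sigma,x+Y_\sigma)\bigr| .
\]
Then \eqref{eq:perturbed} and $G_0=U_0-V_0$ imply
\begin{equation}\label{eq:C0}
|U_t-V_t|\le M^*_t\le M_{0,t}+P_t|U_0-V_0| .
\end{equation}

\begin{lemma}\label{lem:mart}
Let $q_u(y)=\|H(u,y)\|_p$ for all $(u,y)$, or $q_u(y)=\|1-H(u,y)\|_p$ for all $(u,y)$. Then, for $s<t$,
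\[
\|M_{s,t}(x)\|_p\le C\eps\Bigl(\int_s^tP_{2(t-u)}q_u(x)\,\d u\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $s'<t'$. Apply It\^o's formula to $\bE(y+Y_{t'-u}-\tilde X^i_u)_+$ as a process in $u$, using $\langle\tilde W^i\rangle_u=(1-\frac1N)u$ and \eqref{eq:refl}. This gives
\begin{equation}\label{eq:ito}
G_{t'}(y)-P_{t'-s'}G_{s'}(y)=-\frac1N\sum_i\int_{s'}^{t'}(\Phi^i_u-\bar\Phi_u)\,\d W^i_u-\frac1{2N^2}\sum_i\int_{s'}^{t'}p_{t'-u}(y-\tilde X^i_u)\,\d u .
\end{equation}
Here $\Phi^i_u=\Phi((y-\tilde X^i_u)/\sqrt{t'-u})$, and $\bar\Phi_u=P_{t'-u}H_u(y)$ is the average of the $\Phi^i_u$. The quadratic variation of the martingale term has density at most $\eps^2\bar\Phi_u(1-\bar\Phi_u)$.

Take a grid $t=t_0>\dots>t_n=s$, and suppose that $t-\sigma$ takes values in it. By the Markov property,
\[
G(t,x)-\bE G(t-\sigma,x+Y_\sigma)=\bE\sum_{j:\,t-t_j<\sigma}\bigl(G_{t_j}-P_{t_j-t_{j+1}}G_{t_{j+1}}\bigr)(x+Y_{t-t_j}).
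\]
For a fixed path $Y$, the stochastic integrals in \eqref{eq:ito} join to form one continuous martingale $\mathfrak m^Y$ on $[s,t]$, started from zero. The last display is therefore bounded in absolute value, for every such $\sigma$, by
\[
2\,\bE\sup_{[s,t]}|\mathfrak m^Y|+\frac1{2N^2}\sum_i\int_s^tp_{t-u}(x-\tilde X^i_u)\,\d u .
\]
By the inequalities of Minkowski, Burkholder--Davis--Gundy and Jensen, the first term has $L^p$ norm at most $C\eps(\int_s^tP_{t-u}q_u(x)\,\d u)^{1/2}$. Moreover, $P_vq_u\le2P_{2v}q_u$, because $q_u$ is nonnegative and monotone.

For the second term, use $p_v(z)\le Cv^{-1/2}\Phi(-|z|/\sqrt{2v})$. Its norm is at most $C\eps^2\int_0^{t-s}v^{-1/2}f(v)\,\d v$ with $f(v)=P_{2v}q_{t-v}(x)\in[0,1]$, and $\int v^{-1/2}f\le2(\int f)^{1/2}$. General $\sigma$ are handled by refining the grid, using the continuity of $G$ and Fatou's lemma.
\end{proof}

We only need starting points in the deterministic region
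\[
\cD=\{(t,x):t\in\cT,\ x\ge b_t-1,\ V(t,x)\le\eps^{3/4}\}.
\]
On $\cD$ we have $x\ge t-\frac32$ and $V_0(x)\le t+\eps^{3/4}$. In both settings, $\cD$ is thus contained in a rectangle with sides at most $C$.

\begin{lemma}\label{lem:apriori}
Let $(t,x)\in\cD$, $\ell=\ell_t$, $s\in[t-\ell/2,t]$ and $z\in\R$. Then
\begin{align}
\|M^*_s(x+z)\|_p&\le C\eps\ell^{1/4}\bigl(1+|z|/\sqrt\ell\bigr),\label{eq:Mstar}\\
\|H(s,x+z)\|_p&\le C\bigl(\eps^{1/8}+(\sqrt{t-s}+|z|)/\sqrt\ell\bigr).\label{eq:mass}
\end{align}
\end{lemma}

\begin{proof}
In setting (A), Lemma \ref{lem:mart} gives $\|M_{0,s}(y)\|_p\le C\eps\sqrt\ell$. By Rosenthal's inequality, $\|H_0(y)-F_0(y)\|_p\le C(\eps\sqrt{F_0(y)}+\eps^2)$. Integrating over $[0,y_+]$ yields
\[
\|U_0(y)-V_0(y)\|_p\le C\eps\bigl(\sqrt{y_+V_0(y)}+\eps y_+\bigr).
\]
We have $|x|\le C$, $V_0(x+z)\le C\sqrt\ell+|z|$ and $\eps\le2\ell$. So \eqref{eq:Mstar} follows from \eqref{eq:C0}.

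In setting (B) we have $U_0=V_0$ and $\ell\ge\frac12$. Let $a^i_u=\max\{\xi_i+u/2,\,m+u\}$. By \eqref{eq:max} and the exponential martingale inequality, $\pr(\tilde X^i_u>a^i_u+w)\le2e^{-w}$ for $w\ge0$. Hence
\[
q_u(y):=\|1-H(u,y)\|_p\le\frac2N\sum_i1\wedge e^{-(y-a^i_u)/p}.
\]
Put $R_i=\xi_i+m+(s-y)_+$. For $v\le s$ we have $y-a^i_{s-v}\ge v/2-R_i$. The operator $P_{2v}$ multiplies $e^{-y/p}$ by $e^{v/p^2}\le e^{v/(4p)}$. Therefore
\[
\int_0^sP_{2v}q_{s-v}(y)\,\d v\le\frac2N\sum_i\int_0^\infty1\wedge e^{-(v/4-R_i)/p}\,\d v\le C\bigl(1+(s-y)_+\bigr).
\]
Since $x\ge s-\frac32$, Lemma \ref{lem:mart} gives \eqref{eq:Mstar}.

For \eqref{eq:mass}, note that $V(s,x)\le\eps^{3/4}+t-s$. As $V_s\ge0$ and $\partial_x^2V_s\le C/\sqrt\ell$, we have $V(s,x+z)\le2V(s,x)+Cz^2/\sqrt\ell$. By \eqref{eq:C0} and \eqref{eq:Mstar},
\[
\|U(s,x+z)\|_p\le C\bigl(\eps^{3/4}+t-s+z^2/\sqrt\ell\bigr).
\]
Now use $H(s,y)\le U(s,y+d)/d$ with $d=|z|+\sqrt{t-s}+\eps^{3/8}\ell^{1/4}$, and recall that $\ell\ge\eps/2$.
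\end{proof}

The next result bounds the noise in terms of the duration of the stopping rule.

\begin{proposition}\label{prop:noise}
There is a random variable $K\ge1$, with $\|K\|_p\le C$ for every $p$, such that for all $(t,x)\in\cD$ and all $\tau\le t$,
\begin{equation}\label{eq:noise}
|\cE(t,x,\tau)|\le K\eps\ell_t^{1/5}\,\bE\bigl[(\tau/\ell_t\wedge1)^\alpha\bigr]+K\eps^3 .
\end{equation}
\end{proposition}

\begin{proof}
\textit{Decomposition into scales:} Write $\ell=\ell_t$. Let $h_0$ be the largest power of two not exceeding $\ell/32$, and let $h_j=2^{-j}h_0$. Let $t_j$ be the largest multiple of $h_j$ not exceeding $t-2h_j$. Then $v_j=t-t_j\in[2h_j,3h_j)$ and $t_j\uparrow t$. Set $M^{(0)}=M^*_{t_0}$, and $M^{(j)}=M_{t_{j-1},t_j}$ for $j\ge1$. Splitting at the times $\tau\wedge v_j$ and using the Markov property, we find
\begin{equation}\label{eq:scales}
|\cE(t,x,\tau)|\le\sum_{j\ge0}\bE[M^{(j)}(x+Y_{v_j});\tau\ge v_j]\le\sum_{j\ge0}\bE[P_{h_j}M^{(j)}(x+Y_{v_j-h_j});\tau\ge v_j-h_j].
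\end{equation}

\textit{Bounds on one scale:} For dyadic $h$, tile the plane by cells of size $h\times\sqrt h$. In each cell that meets $\cD$, fix a point $(t_*,x_*)\in\cD$. As $(t,x)$ ranges over the part of $\cD$ in the cell, only a bounded number of functions $M$ occur as $M^{(j)}$ with $h_j=h$. Their time indices lie in $[t_*-7h,t_*]$, and $\ell$ is comparable to $\ell_{t_*}$. By \eqref{eq:Mstar} if $j=0$, and by Lemma \ref{lem:mart} and \eqref{eq:mass} if $j\ge1$, each of them satisfies
\[
\|M(x_*+\sqrt h\,z)\|_p\le Cn(h)(1+|z|),\qquad n(h)=\eps\ell^{1/4}(h/\ell)^{1/2}\bigl(\eps^{1/16}+(h/\ell)^{1/4}\bigr).
\]
Consequently, the random variable
\[
K_M=n(h)^{-1}\int_\R M(x_*+\sqrt h\,z)(1+|z|)^{-3}\,\d z,
\]
where $n(h)$ is evaluated with $\ell_{t_*}$, has $\|K_M\|_p\le C$. There are at most $Ch^{-3/2}$ pairs of a cell and a function on scale $h$. Taking $p$ large, we see that $K=1+\sup h^\eta K_M$, with the supremum over all scales and pairs, has bounded moments of every order. Since $p_1(z-z_0)\le C(1+|z_0|)^3(1+|z|)^{-3}$, we get
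\[
P_hM(x+w)\le CKh^{-\eta}n(h)\bigl(1+|w|/\sqrt h\bigr)^3 .
\]

\textit{Summation:} For $v\in[h,2h]$, the Burkholder--Davis--Gundy inequality applied to $Y_{\tau\wedge v}$ gives
\[
\bE\bigl[(1+|Y_v|/\sqrt h)^3;\tau\ge v\bigr]\le C\,\bE[\tau/h\wedge1].
\]
So the $j$th term of \eqref{eq:scales} is at most $CKh_j^{-\eta}n(h_j)\,\bE[\tau/h_j\wedge1]$. Put $\lambda=h_j/\ell$. If $\lambda\ge\eps^5$, then $\eps^{1/16}\le\lambda^{1/80}$, so $h_j^{-\eta}n(h_j)\le2\eps\ell^{1/5}\lambda^\alpha$. The terms with $\lambda<\eps^5$ sum to at most $CK\eps^3$. Finally,
\[
\sum_j(h_j/\ell)^\alpha(\tau/h_j\wedge1)\le C(\tau/\ell\wedge1)^\alpha .
\]
Multiplying $K$ by a constant gives \eqref{eq:noise}.
\end{proof}

\subsection{Stability of the Boundary}

A small value of $U$ does not by itself exclude a few particles far below the rest. The following lemma shows that such particles are quickly pushed back.

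\begin{lemma}\label{lem:micro}
Let $\omega$ be the largest oscillation of $\tilde W^1,\dots,\tilde W^N$ on $[t-h,t]$. If $U(t-h,a)<h$, then $\tilde B_t\ge a-2\omega$.
\end{lemma}

\begin{proof}
If $\tilde B\le a-\omega$ on $[t-h,t]$, then $L^{N,i}_t-L^{N,i}_{t-h}\le(a-\tilde X^i_{t-h})_+$ for every $i$. Averaging over $i$ gives $h\le U(t-h,a)$, a contradiction. So $\tilde B_u>a-\omega$ for some $u\in[t-h,t]$. Since the $L^{N,i}$ are nondecreasing, $\tilde B_t\ge\tilde B_u-\omega$.
\end{proof}

We enlarge $K$, keeping its moments bounded, so that
\begin{equation}\label{eq:holder}
|\tilde W^i_s-\tilde W^i_{s'}|\le K\eps^{-\eta}|s-s'|^{1/2-\eta}\qquad\text{for all $i\le N$ and }s,s'\in\cT .
\end{equation}
This is possible because the H\"older norms of the $\tilde W^i$ have bounded moments of every order. Define
\[
\vartheta_t(y)=\max\Bigl\{\ell_t^2,\ \inf_{s\in[t-\eta\ell_t,t]}\theta_s(y)\Bigr\}.
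\]
This is nondecreasing in $y$ and equals one for $t\ge1$.

\begin{proposition}\label{prop:stab}
There are constants $C$ and $N_0$ such that, for $N\ge N_0$ and on the event $\{K\le\eps^{-\eta}\}$,
\[
\tilde B_t\vee b_t\le y+CK\eps\,\ell_t^{1/5}\,\vartheta_t(y)^{-1-\eta}\qquad\text{for all }t\in\cT',\ y\ge\tilde B_t\wedge b_t .
\]
\end{proposition}

\begin{proof}
Write $\ell=\ell_t\ge\eps$, $\vartheta=\vartheta_t(y)$ and $A=K\eps\ell^{1/5}$. Note that $K\eps^2\le A$ and $A/\ell\le\eps^{1/5-\eta}$. By Lemma \ref{lem:near}(iii),
\begin{equation}\label{eq:theta}
\theta_s(y\vee b_s)\ge c\vartheta\qquad\text{for }s\in[t-\eta\ell,t].
\end{equation}
We will use the identity $\bE[(\tau/\ell\wedge1)^\alpha]=\alpha\int_0^1\lambda^{\alpha-1}\bP(\tau\ge\lambda\ell)\,\d\lambda$ and the fact that $\alpha>(1+\eta)/2$.

\textit{Upper bound on $\tilde B_t$ when $y\ge b_t$:} We first check that $V(t,\tilde B_t)\le\eps^{3/4}$. Otherwise there is $x<\tilde B_t$ with $V(t,x)=\eps^{3/4}$ and $U(t,x)=0$. Then \eqref{eq:C0} and \eqref{eq:noise} give $\eps^{3/4}\le2\eps^{1-\eta}$, which is false for large $N$.

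Put $y'=y+\eps\sqrt\ell$ and $\tau=\tau_{t,y'}$, and suppose that $r=\tilde B_t-y'>0$. Then $(t,\tilde B_t)\in\cD$ and $U(t,\tilde B_t)=0$. By \eqref{eq:shift}, Lemma \ref{lem:basic}(ii) and \eqref{eq:perturbed},
\[
rF(t,y')\le J(t,\tilde B_t,\tau)\le|\cE(t,\tilde B_t,\tau)| .
\]
By Lemma \ref{lem:basic}(ii), \eqref{eq:fkg} and Lemma \ref{lem:near}(ii),
\[
\bP(\tau\ge\lambda\ell)\le CF(t,y')(\vartheta\sqrt\lambda)^{-1-\eta},\qquad0<\lambda\le1 .
\]
Hence \eqref{eq:noise} gives $rF(t,y')\le CA\vartheta^{-1-\eta}F(t,y')+K\eps^3$. Lemma \ref{lem:near}(i) shows that $F(t,y')\ge c\eps\vartheta$. Thus $r\le CA\vartheta^{-1-\eta}$, and the claim follows since $\eps\sqrt\ell\le A$.

\textit{Upper bound on $b_t$ when $y\ge\tilde B_t$:} For a large constant $C_0\ge4$, set
\[
r=C_0A\vartheta^{-1-\eta},\qquad h=C_0\bigl(A(r^2/\ell\wedge1)^\alpha+K\eps^3\bigr),\qquad s=t-h .
\]
For large $N$ we have $h\le2C_0A\le\eta\ell$. So $s\in\cT$ and $\ell/2\le\ell_s\le\ell$. Lemma \ref{lem:basic}(iii) and \eqref{eq:theta} give $b_t\le y\vee b_s+Cr$. It therefore suffices to show that $b_s\le y+3r$. We may assume $b_s>y$. Then $c\vartheta\le\theta_s(b_s)\le\sqrt\ell$, so that
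\begin{equation}\label{eq:rlow}
r\ge cA/\sqrt\ell .
\end{equation}

We claim that $U(s,x)<h$ for $x=b_s-r$. If $r^2\ge\ell_s$, then \eqref{eq:C0} and \eqref{eq:noise} give $U(s,x)\le U(s,b_s)\le A+K\eps^3<h$. If $r^2<\ell_s$, then $(s,x)\in\cD$. Let $\tau=\tilde\tau_{s,x}$ and $\mathcal R=-J(s,x,\tau)\ge0$. For $r^2\le v\le\ell_s$, we have $J_v(s,b_s,\tau)\le V(s,b_s)=0$. Hence \eqref{eq:dpp}--\eqref{eq:fkg} and Lemma \ref{lem:near}(ii) give
\[
\mathcal R\ge J_v(s,b_s,\tau)-J_v(s,x,\tau)\ge cr\,\bP(\tau\ge v)\bigl(\vartheta\sqrt{v/\ell_s}\bigr)^{1+\eta}.
\]
For $v<r^2$ we use $\bP(\tau\ge v)\le1$. The equality case of \eqref{eq:perturbed}, together with \eqref{eq:noise}, now yields
\[
U(s,x)\le-\mathcal R+\frac{C'A}{r\vartheta^{1+\eta}}\,\mathcal R+A(r^2/\ell_s)^\alpha+K\eps^3,
\]
where $C'$ does not depend on $C_0$. If $C_0\ge C'$, the first two terms have nonpositive sum, and the claim follows.

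By Lemma \ref{lem:micro}, $y\ge\tilde B_t\ge b_s-r-2\omega$. As $h\ge\eps^3$, \eqref{eq:holder} gives $\omega\le\eps^{-5\eta}\sqrt h$. By \eqref{eq:rlow},
\[
h/r^2\le C\bigl((A/\ell)^{2\alpha-1}+\eps\bigr)\le C\eps^{0.003}.
\]
Since $10\eta<0.003$, we have $\omega\le r$ for large $N$. This completes the proof.
\end{proof}

\section{Convergence of the Particle System}\label{sec:conv}

We first pass from the boundary to the particles on a finite horizon. We then prove the time-uniform upper and lower bounds.

\subsection{Finite Time Horizons}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Existence is Proposition \ref{prop:exist}, and uniqueness is \cite[Proposition 1.2]{J}. We work in setting (A). The convergence of $B^N$ follows from Proposition \ref{prop:stab} with $y=\tilde B_t\wedge b_t$, since $\vartheta_t\ge\ell_t^2$.

By exchangeability, $\ev[L^{N,1}_t]=\ev[L^1_t]=t$. This settles the estimate for $N<N_0$. The event $\{K>\eps^{-\eta}\}$ has probability at most $C\eps^{10}$, while $L^{N,1}_T\le NT$ and $L^1_T$ is square integrable. So this event contributes at most $C\eps$.

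On its complement, put $Z=\xi_1+W^1$. By \eqref{eq:refl} and \eqref{eq:mfl},
\[
\sup_{t\le T}|L^{N,1}_t-L^1_t|\le L^{N,1}_\eps+L^1_\eps+\sup_{t\le T}|\bar W_t|+\sup_{\eps\le t\le T}\bigl|(\tilde B_t-Z_t)_+-(b_t-Z_t)_+\bigr| .
\]
The first three terms have expectation at most $C\eps$. The last absolute value equals $(\tilde B_t\vee b_t-y)_+$ with $y=Z_t\vee(\tilde B_t\wedge b_t)$. By Proposition \ref{prop:stab} and $\vartheta_t^{-1/12}\le\ell_t^{-1/6}$, it is at most $CK\eps\,\Xi$, where
\[
\Xi=\sup_{0<t\le T}\ell_t^{1/30}\,\vartheta_t(Z_t)^{-0.92}.
\]
By H\"older's inequality, it remains to show that $\ev[\Xi^{1.01}]<\infty$.

We have $\theta_s(Z_t)\ge F_0(\xi_1)\Phi(W^1_t/\sqrt s)$ and $\Phi(-z)\ge ce^{-0.505z^2}$. Hence
\[
\Xi\le CF_0(\xi_1)^{-0.92}\sum_uu^{1/30}\exp\Bigl(0.47\sup_{t\in[u,2u]}(W^1_t)^2/t\Bigr),
\]
where $u$ runs over the powers of two not exceeding $T$. The first factor lies in $L^{1.01}$, because $\pr(F_0(\xi_1)\le v)\le v$. The exponentials are independent of it and identically distributed. They lie in $L^{1.01}$ by the Borell--TIS inequality, since $W^1_t/\sqrt t$ has unit variance and $0.47\cdot1.01<\frac12$. Minkowski's inequality concludes the proof.
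\end{proof}

\subsection{The Uniform Upper Bound}

The following estimate holds for arbitrary deterministic initial configurations.

\begin{proposition}\label{prop:quenched}
In setting (B), for all $N\ge1$, $k\ge1$ and $p\ge4$,
\[
\Bigl\|\sup_{t\in[k,k+1]}|\tilde B_t-b^\nu_t|\Bigr\|_p\le C(p,m)\,N^{-1/2}.
\]
\end{proposition}

\begin{proof}
If $N\ge N_0$, then on $\{K\le\eps^{-\eta}\}$ the supremum is at most $CK\eps$ by Proposition \ref{prop:stab}. The complementary event has probability smaller than any power of $\eps$, up to a constant. It therefore suffices to bound every $L^p$ norm of the supremum by $CN$.

We have $\tilde B_t\le t+m$ and $t-\frac12\le b_t\le t+m$. Moreover, $(b_k-\tilde B_k)_+\le NU(k,b_k)\le NM^*_k(b_k)$, which is controlled by \eqref{eq:Mstar}. Finally, $\tilde B_k-\tilde B_t$ is at most the largest oscillation of the $\tilde W^i$ on $[k,k+1]$.
\end{proof}

\begin{proof}[Proof of the upper bound \eqref{eq:upper}]
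We may assume $\ev\xi<\infty$. Let $e=\|U_0-V_0^\mu\|_\infty$, and write $\ev_\xi$ for expectation given $\xi_1,\dots,\xi_N$.

\textit{The initial error:} We have $e=\sup_{x\ge0}|\frac1N\sum_i\xi_i\wedge x-\ev[\xi\wedge x]|$, so $e\ge|\bar\xi-\ev\xi|$. Let $\sigma_i$ be independent random signs. By symmetrisation,
\[
\ev[e]\le\frac2N\,\ev\sup_{x\ge0}\Bigl|\sum_i\sigma_i(\xi_i\wedge x)\Bigr| .
\]
Arrange the $\xi_i$ in increasing order. The multipliers $1\wedge(x/\xi_i)$ are then nonincreasing. By summation by parts, the supremum is at most the largest absolute partial sum of the $\sigma_i\xi_i$ in this order. L\'evy's inequality and desymmetrisation give
\begin{equation}\label{eq:e}
\ev[e]\le\frac4N\,\ev\Bigl|\sum_i\sigma_i\xi_i\Bigr|\le8\,\ev|\bar\xi-\ev\xi|+4\eps\,\ev\xi\le C\varrho_N .
\end{equation}

\textit{The Atlas particle:} Let $\Delta_k=\sup_{[k,k+1]}|\tilde B-b|$. We claim that
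\begin{equation}\label{eq:Delta}
\Delta_k\le Ce+\eps K_k\qquad\text{with }\ev_\xi[K_k^4]\le C .
\end{equation}
On $\{\bar\xi\le\ev\xi+1\}$, this follows from Proposition \ref{prop:quenched} and Lemma \ref{lem:initial}. On the complement we have $e\ge1$. Let $\tilde B^0$ be the centred Atlas particle of the system started at the origin and driven by the same Brownian motions. Let $b^0=b^{\delta_0}$ and $\Delta^0_k=\sup_{[k,k+1]}|\tilde B^0-b^0|$. By Proposition \ref{prop:cited}(i) and \eqref{eq:max},
\begin{equation}\label{eq:crude}
t-\tfrac12-\Delta^0_k\le\tilde B_t\le t+\bar\xi,\qquad t\in[k,k+1].
\end{equation}
Also $t-\frac12\le b_t\le t+\ev\xi$. Thus $\Delta_k\le Ce+\Delta^0_k$ on $\{e\ge1\}$, and Proposition \ref{prop:quenched} applies to $\Delta^0_k$. This proves \eqref{eq:Delta}. With \eqref{eq:e}, it bounds the second term in \eqref{eq:upper}.

\textit{The tagged particle:} Let $D=\tilde X^1-X^1=L^{N,1}-L^1-\bar W$. Theorem \ref{thm:finite} controls $D$ on $[0,1]$. Fix an integer $n\ge1$. For $t\ge1$, let $g(t)$ be the last time in $[1,t]$ at which $\tilde X^1=\tilde B$, with $g(t)=1$ if there is none. Define $g'(t)$ in the same way for $X^1$ and $b$.

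The process $L^{N,1}$ is constant on $[g(t),t]$, so $D_t\le D_{g(t)}+|\bar W_t-\bar W_{g(t)}|$. If $g(t)>1$, then $D_{g(t)}\le\tilde B_{g(t)}-b_{g(t)}$. The same argument with $g'$ bounds $-D_t$. With $g_*=g(n)\wedge g'(n)$, we obtain
\begin{equation}\label{eq:D}
\sup_{[n,n+1]}|D|\le|D_1|+\sup_{s\in[g_*,n+1]}|\tilde B_s-b_s|+2\sup_{s\in[g_*,n+1]}|\bar W_s-\bar W_n| .
\end{equation}

Next we bound $n-g_*$. Let $g=g(n)$ and $S=\sup_{s\le n}(\tilde W^1_n-\tilde W^1_s-(n-s)/2)$, which has exponential tails. By \eqref{eq:max} and \eqref{eq:crude},
\[
n-\tfrac12-\Delta^0_n\le\tilde X^1_n=\tilde X^1_g+\tilde W^1_n-\tilde W^1_g\le(\tilde X^1_1)_++\bar\xi+g+\frac{n-g}2+S .
\]
Moreover, $\tilde X^1_1\le\xi_1+\bar\xi+1+2\sup_{[0,1]}|\tilde W^1|$. The same reasoning applies to $g'(n)$, with $\ev\xi$ in place of $\bar\xi$. Hence
\[
2+n-g_*\le C(\xi_1+\bar\xi+R_n)
\]
for a function $R_n$ of the Brownian motions with $\ev[R_n^2]\le C$. Set
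\[
K^*=\max_{1\le k\le n}\frac{K_k+\eps^{-1}\sup_{s\in[k,k+1]}|\bar W_s-\bar W_n|}{1+n-k}.
\]
Then $\ev_\xi[(K^*)^4]\le C\sum_{j\ge1}j^{-2}\le C$. By \eqref{eq:Delta}, the right-hand side of \eqref{eq:D} is at most
\[
|D_1|+Ce+C\eps K^*(\xi_1+\bar\xi+R_n).
\]
Taking $\ev_\xi$ and then $\ev$, we bound its expectation by $C\varrho_N$, uniformly in $n$.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Completion of the proof of Theorem \ref{thm:main}]
\textit{The tagged particle:} The variables $\zeta_i=\xi_i+t-X^i_t=t-W^i_t-L^i_t$ are i.i.d.\ and centred. Their average equals that of the $\tilde X^i_t-X^i_t$. By exchangeability,
\[
\ev|\tilde X^1_t-X^1_t|\ge\ev\Bigl|\frac1N\sum_i\zeta_i\Bigr| .
\]
Let $\Lambda_t=\sup_{s\le t}(b_s-W_s)$ and $f_t(x)=\ev[x\wedge\Lambda_t]$. Since $L_t=\Lambda_t-\xi\wedge\Lambda_t$, we have $\ev_\xi[\zeta_i]=f_t(\xi_i)-\ev[f_t(\xi)]$. As $t\to\infty$, $\Lambda_t\uparrow\infty$ and $f_t(x)\uparrow x$. Jensen's inequality and Fatou's lemma give
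\[
\liminf_{t\to\infty}\ev|\tilde X^1_t-X^1_t|\ge\ev|\bar\xi-\ev\xi|,
\]
where the right-hand side is infinite if $\ev\xi=\infty$.

The Marcinkiewicz--Zygmund inequality implies that an average of $N$ i.i.d.\ centred variables has $L^1$ norm at least $c\eps$ times that of one of them. If $\mu\ne\delta_0$, we apply this to the $\xi_i-\ev\xi$ and find $\ev|\bar\xi-\ev\xi|\ge c\varrho_N$. If $\mu=\delta_0$, we apply it to the $\zeta_i=t-X^i_t$. For $t\ge1$ these have density at most $3$ by Lemma \ref{lem:basic}(i), so $\ev|\zeta_1|\ge\frac1{12}$. This proves the first bound in \eqref{eq:lower}.

\textit{The Atlas particle:} By Proposition \ref{prop:cited}(iii),
\[
\tilde B_t-t=\bar\xi-\frac1N\sum_i(X^{N,i}_t-B^N_t)\ \Longrightarrow\ \bar\xi-\frac{\Gamma}{2N}\qquad\text{as }t\to\infty .
\]
Here $\Gamma$ is a sum of $N-1$ independent standard exponential variables and is independent of $\bar\xi$. Consider any sequence $t_n\to\infty$ along which $b_{t_n}-t_n\to a\in[-\frac12,\infty]$. By Fatou's lemma,
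\begin{equation}\label{eq:fatou}
\liminf_n\ev|\tilde B_{t_n}-b_{t_n}|\ge\ev\Bigl|\bar\xi-\frac\Gamma{2N}-a\Bigr| .
\end{equation}
If $\ev\xi=\infty$, the right-hand side is infinite. Otherwise, use $\ev|Z-a|\ge\frac12\ev|Z-\ev Z|$ and Jensen's inequality. They bound it below by $\frac12\max\{\ev|\bar\xi-\ev\xi|,\ \ev|\Gamma-\ev\Gamma|/(2N)\}\ge c\varrho_N$.

Finally, if $\ev\xi<\infty$, then \eqref{eq:upper} and \eqref{eq:fatou} give $|\ev\xi-\frac{N-1}{2N}-a|\le C\varrho_N$ for every $N\ge2$. Letting $N\to\infty$ identifies $a=\ev\xi-\frac12$.
\end{proof}

\section{The System Seen from the Atlas Particle}\label{sec:frame}

To dispense with moments, we enclose the increments of $B^N$ between those of two systems with bounded initial data. Proposition \ref{prop:quenched} applies to both.

\begin{lemma}\label{lem:incr}
Let $\kappa>0$ and $R\ge1$. There are $T\ge R+1$ and $N_1$ such that, for each $N\ge N_1$ and $t\ge T$, the following hold with probability at least $1-\kappa$:
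\begin{align}
B^N_t-B^N_s&\ge\tfrac34(t-s)-1&&\text{for all }s\in[0,t],\label{eq:far}\\
|B^N_t-B^N_s-(t-s)|&\le\kappa&&\text{for all }s\in[t-R,t].\label{eq:close}
\end{align}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:cited}(ii), it suffices to prove the lower bounds for $B^0$ and the upper bound for $B'$, in the notation used there.

We have $\tilde B^0_s\le s$ for all $s$. On $[t-R,t]$, the process $\tilde B^0$ is within $O(\eps)$ of $b^0$ in $L^1$, uniformly in $t\ge R+1$. Theorem \ref{thm:main} gives $b^0_t-t\to-\frac12$. Moreover, the variables
\[
\sup_{s\le t}\bigl(\bar W_s-\bar W_t-(t-s)/4\bigr)\qquad\text{and}\qquad\sup_{s\in[t-R,t]}|\bar W_t-\bar W_s|
\]
tend to zero in probability as $N\to\infty$, uniformly in $t$. This proves the lower bounds.

For the upper bound, let $\delta\in(0,\frac12)$, $N'=\lfloor(1-\delta)N\rfloor$ and $\gamma'=N/N'$. Choose $m$ with $\mu([0,m])>1-\delta$. With probability tending to one, the $N'$ lowest initial conditions lie in $[0,m]$. Given them, $u\mapsto\gamma'B'_{u/\gamma'^2}$ is the Atlas particle of an $N'$-particle system in setting (B), whose initial positions lie in $[0,3m]$ for large $N$. By Lemma \ref{lem:basic}(iii) and (iv), the corresponding boundary satisfies
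\[
b^\nu_{u+h}-b^\nu_u\le\frac{h}{\Phi\bigl((u-\frac12-3m)/\sqrt u\bigr)}\le(1+\delta)h
\]
for all $u$ larger than a constant depending on $m$ and $\delta$. If $T$ is large, Proposition \ref{prop:quenched} therefore gives $B'_t-B'_s\le\gamma'(1+\delta)(t-s)+O(\eps)$ for $s\in[t-R,t]$. The error is in $L^1$ and uniform in $t\ge T$. Since $\gamma'\to1/(1-\delta)$, it remains to take $\delta$ small compared with $\kappa/R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frame}]
Let $S_t=\sup_{s\le t}(W^1_t-W^1_s-(t-s))$. By \eqref{eq:refl},
\[
X^{N,1}_t-B^N_t=\max\Bigl\{\xi_1+W^1_t-B^N_t,\ \sup_{s\le t}\bigl(W^1_t-W^1_s-(B^N_t-B^N_s)\bigr)\Bigr\}.
\]
Fix $\kappa>0$. If $R$ and then $T$ are large, the following holds for each $t\ge T$ with probability at least $1-\kappa$:
\[
\xi_1+W^1_t<\tfrac34t-1,\qquad W^1_t-W^1_s<\tfrac34(t-s)-1\quad\text{for all }s\le t-R .
\]
Suppose that \eqref{eq:far} and \eqref{eq:close} hold as well. Since $B^N_0\ge0$, only times $s\in[t-R,t]$ contribute to $X^{N,1}_t-B^N_t$ and to $S_t$. So these two quantities differ by at most $\kappa$. Enlarging $T$ if necessary, we get
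\[
\sup_{N\ge N_1}\sup_{t\ge T}\ev\bigl[|X^{N,1}_t-B^N_t-S_t|\wedge1\bigr]\le3\kappa .
\]
Letting $N\to\infty$ for fixed $t$ and using Theorem \ref{thm:finite}, we obtain the same bound for $X^1_t-b_t-S_t$. The expectation in Theorem \ref{thm:frame} is thus at most $6\kappa$ for $t\ge T$ and $N\ge N_1$. On $[1,T]$ it tends to zero uniformly by Theorem \ref{thm:finite}. Finally, $S_t$ converges in law to the exponential distribution with rate $2$, and hence so does $X^1_t-b_t$.
\end{proof}

\appendix

\section{Comparison and Ergodicity}\label{sec:app}

We collect the known facts about the finite system that were used above.

\begin{proposition}\label{prop:cited}
Let $B$ be the Atlas particle of \eqref{eq:ps} with $\gamma=1$, started from a deterministic configuration in $[0,\infty)^N$. Let $B^0$ be the Atlas particle when all particles start at the origin.
\begin{enumerate}
\item If the two systems are driven by the same Brownian motions, then $B^0\le B$.
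\item Let $B'$ be the lowest particle of the system that starts from the $N'\le N$ lowest initial positions and gives its lowest particle the drift $N$. There is a coupling in which $B^0_t-B^0_s\le B_t-B_s\le B'_t-B'_s$ for all $s\le t$.
\item As $t\to\infty$, the gaps between consecutive ranks converge in total variation to independent exponential variables with rates $2(N-j)$, $j=1,\dots,N-1$.
\end{enumerate}
\end{proposition}

Part (i) is \cite[Proposition 2.2(i)]{J}, and part (iii) is \cite[Theorem 8]{PP}. For part (ii), recall that the ranked particles are driven by independent Brownian motions, and that their gaps solve a Skorokhod problem in the orthant \cite[Lemma 4]{PP}, \cite[Section 2]{S}. The lowest particle equals its driving function minus half the first boundary term. By \cite[Theorem 3.1]{S}, increasing the initial value and the increments of the driving function of this Skorokhod problem decreases the increments of the boundary terms. Use the same ranked Brownian motions in all three systems. The first inequality in (ii) follows by comparing the initial gaps. The second follows because the particles above rank $N'$ only add a nonincreasing term to the driving function of the gap with index $N'-1$.

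\end{document}
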